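\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hl}{H^1_{\mathrm{loc}}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\cb}{\overline{\chi}}
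\newcommand{\eb}{\overline{\epsilon}}

\title{On the optimal bound in the local-global divisibility problem over $\GL_2$-type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a $\GL_2$-type variety of dimension $d$, with cyclotomic determinant, over a number field $k$. Under several conditions on the prime $p$, Gillibert and Ranieri proved that if the local-global divisibility by a power of $p$ fails, then $\A$ acquires a point of order $p$, up to isogeny, over a cyclic extension of degree at most $2^{(d+1)^{2\log_2 d}+1}$. We show that the optimal constant is $2^d-1$, and that it is enough to assume $\zeta_p+\zeta_p^{-1}\notin k$. With no condition on $k$, the optimal degree is $2^d+1$ for odd $p$ and $4^d-1$ for $p=2$. We also show that the hypothesis on the determinant can be weakened but not removed, and that over $\Q$ the degree is unbounded but of polynomial growth in $d$. Finally, we give applications to a question of Cassels.
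\end{abstract}

\section{Introduction}

Consider a commutative algebraic group $\A$ over a number field $k$. The \emph{Local-Global Divisibility Problem} is the following question.

\bigskip\noindent\textsc{Problem}: \emph{Fix an integer $q\geq1$. If a point of $\A(k)$ lies in $q\A(k_v)$ for almost every place $v$ of $k$, must it lie in $q\A(k)$?}

\bigskip
One reduces at once to prime powers $q=p^n$. Dvornicich and Zannier showed that the obstruction is cohomological. Given a group $\Gamma$ and a $\Gamma$-module $M$, write $\Hl(\Gamma,M)$ for the group of classes of those cocycles $Z$ which satisfy the \emph{local conditions} $Z_\gamma\in(\gamma-1)M$ for all $\gamma\in\Gamma$. Such cocycles vanish on the kernel of the action, so only the image of $\Gamma$ in $\mathrm{Aut}(M)$ matters. We put $G_k=\Gal(\overline k/k)$ and
\[
\Hl(k,\A[p^n])=\Hl(\Gal(k(\A[p^n])/k),\A[p^n]).
\]

\begin{pro}[{\cite[Proposition 2.1]{DZ1}, \cite[Theorem 3]{DZ2}}]\label{DZ}
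Let $\A/k$ be an abelian variety. If $\Hl(k,\A[p^n])=0$, the Problem has a positive answer for $q=p^n$. Otherwise it has a negative answer over some number field $L\supseteq k$ with $L\cap k(\A[p^n])=k$.
\end{pro}

For elliptic curves, Paladino, Ranieri and Viada \cite{PRV} proved that a counterexample has a rational point of order $p$, provided $\zeta_p+\zeta_p^{-1}\notin k$. Ranieri \cite{Ran} treated the remaining fields for $p\geq5$. Criteria in higher dimension can be found in \cite{CS}, \cite{GR2} and \cite{LP}, and a survey in \cite{DP}.

Here we deal with \emph{$\GL_2$-type varieties}: abelian varieties $\A/k$ of dimension $d$, given with a number field $E\subseteq\End_k(\A)\otimes\Q$ of degree $d$. Each prime $\PP$ of $E$ above $p$ yields a representation $\rho_\PP\colon G_k\to\GL_2(E_\PP)$. We say that $\A$ has \emph{cyclotomic determinant} if $\det\rho_\PP$ is the cyclotomic character $\chi_p$. The prime $p$ is \emph{good} if it is prime to the index of $E\cap\End_k(\A)$ in $\OO_E$. We call a finite extension $\widetilde k/k$ a \emph{$p$-torsion field} for $\A$ if $\A$ is $\widetilde k$-isogenous to a variety (necessarily of $\GL_2$-type) with a $\widetilde k$-rational point of order $p$. The least degree of a $p$-torsion field is denoted by $\tau_p(\A/k)$.

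The closest earlier result is due to Gillibert and Ranieri \cite[Theorem 2]{GR3}. They assume that the determinant is cyclotomic, that $p\geq3d+1$ is good and unramified in $E$, and that $k\cap\Q(\zeta_p)=\Q$. They prove that if $\Hl(k,\A[p^n])\neq0$, then there is a cyclic $p$-torsion field of degree at most
\[
C=2^{(d+1)^{2\log_2d}+1}.
\]
Our main result is the following.

\begin{thm}\label{main}
Let $\A/k$ be a $\GL_2$-type variety of dimension $d$ with cyclotomic determinant. Let $p$ be any odd prime such that $\Hl(k,\A[p^n])\neq0$ for some $n$. Then there is a prime of $E$ above $p$ whose residue degree $f\leq d$ has the following properties.
\begin{enumerate}
\item If $\zeta_p+\zeta_p^{-1}\notin k$, there is a cyclic $p$-torsion field of degree dividing $2^f-1$. In particular $\tau_p(\A/k)\leq2^d-1$.
\item For every $k$, there is a $p$-torsion field of degree dividing $2^f-1$ or $2^f+1$. In particular $\tau_p(\A/k)\leq2^d+1$.
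\end{enumerate}
\end{thm}

For surfaces, for instance, $C=1024$ is replaced by $3$. For $p=2$, counting the points of $\A[2]$ gives $\tau_2(\A/k)\leq4^d-1$. None of the three bounds can be lowered.

\begin{thm}\label{sharp}
Let $d\geq2$. In each of the following cases there is a $\GL_2$-type variety $\A$ of dimension $d$ over a number field $k$, with cyclotomic determinant and with $p$ good and unramified in $E$, such that the local-global divisibility by a power of $p$ fails in $\A(k)$:
\begin{enumerate}
\item $p$ is any odd prime with $p\equiv2\pmod{2^d-1}$, $k\cap\Q(\zeta_p)=\Q$ and $\tau_p(\A/k)=2^d-1$;
\item $p$ is any odd prime with $p\equiv2\pmod{2^d+1}$, and $\tau_p(\A/k)=2^d+1$;
\item $p=2$ and $\tau_2(\A/k)=4^d-1$.
\end{enumerate}
\end{thm}

Thus $2^d-1$ is the best constant in \cite[Theorem 2]{GR3}. The next result describes the role of the hypothesis on the determinant. Let $e(d)$ be the largest integer $e$ with $\varphi(e)\mid2d$, so that $e(d)=O(d\log\log d)$.

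\begin{thm}\label{det}
Consider the $\GL_2$-type varieties $\A/k$ of dimension $d$ and the odd primes $p$ such that $\Hl(k,\A[p^n])\neq0$ for some $n$.
\begin{enumerate}
\item If $\chi_p^{-1}\det\rho_\PP$ has finite order and $\zeta_p\notin k$, then $\tau_p(\A/k)\leq2^d+1$. If moreover $\zeta_p+\zeta_p^{-1}\notin k$, then $\tau_p(\A/k)\leq2^d-1$.
\item The character $\chi_p^{-1}\det\rho_\PP$ automatically has finite order if $k$ has a real place, or if $p$ is unramified in $k$ and $p>4e(d)+1$.
\item In general $\tau_p(\A/k)$ is unbounded for $d=6$, even if all the hypotheses of \cite[Theorem 2]{GR3} hold except the one on the determinant.
\end{enumerate}
\end{thm}

In Theorem \ref{sharp} the field $k$ varies with $d$. Over a fixed field the growth is much slower, but one cannot take $\widetilde k=k$ even for $k=\Q$.

\begin{thm}\label{fixed}
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{main}, for every $\eta>0$ we have $\tau_p(\A/k)\leq c(k,\eta)\,d^{1+\eta}$, where $c(k,\eta)$ depends only on $k$ and $\eta$.
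\item Let $m\geq3$ be odd and let $p\equiv2\pmod m$ be an odd prime. There is a $\GL_2$-type variety $\A/\Q$ with cyclotomic determinant, $\Hl(\Q,\A[p])\neq0$ and $\tau_p(\A/\Q)=m$. For a suitable $p$ one can take $\dim\A\leq m^{c}$, with $c$ an absolute constant.
\end{enumerate}
\end{thm}

We do not determine the exact exponent of growth over $\Q$.

A question of Cassels, studied in \cite{CS} and \cite{Cr}, asks whether $\Sh(\A/k)$ is \emph{$p$-divisible} in $H^1(k,\A)$, that is, contained in $p^nH^1(k,\A)$ for all $n$. We obtain two consequences, neither of which needs a principal polarization.

\begin{cor}\label{cassels}
Theorem \ref{main}, parts 1 and 2 of Theorem \ref{det} and part 1 of Theorem \ref{fixed} remain true if, instead of $\Hl(k,\A[p^n])\neq0$, one assumes that $\Sh(\A/k)$ is not $p$-divisible in $H^1(k,\A)$.
\end{cor}

\begin{cor}\label{weil}
Let $\A/k$ be any $\GL_2$-type variety of dimension $d$, with good reduction at a place of norm $\lambda$, and let $p>(\lambda+\sqrt\lambda)^{4d^2}$. Then $\Hl(k,\A[p^n])=0$ for all $n$, and $\Sh(\A/k)$ is $p$-divisible in $H^1(k,\A)$.
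\end{cor}

By comparison, the hypotheses of \cite[Corollary 5]{GR3} force $p>\lambda^C$.

The paper is organized as follows. Section \ref{s2} collects standard facts. In Section \ref{s3} we prove an algebraic criterion, valid for arbitrary lattices, on which all the upper bounds rest. In Section \ref{s4} we deduce the shape of the residual representation and Theorem \ref{main}. Section \ref{s5} contains a converse and the proof of Theorem \ref{sharp}. Theorems \ref{det} and \ref{fixed} and the corollaries are proved in the last three sections.

\section{Basic properties of the $\GL_2$-type varieties}\label{s2}

Let $\A/k$ be of $\GL_2$-type. For every $p$ we have $V_p=T_p(\A)\otimes\Q=\bigoplus_{\PP\mid p}V_\PP$, where $V_\PP$ is the two-dimensional $E_\PP$-space underlying $\rho_\PP$. At a place $v\nmid p$ of good reduction, the characteristic polynomial $X^2-a_vX+b_v$ of Frobenius on $V_\PP$ lies in $\OO_E[X]$ and is independent of $p$ and $\PP$. Its complex roots have absolute value $(\mathrm Nv)^{1/2}$ (see \cite[Chapter II]{Rib1}). In particular our conditions on the determinant do not depend on $\PP$.

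Let $\rb_\PP\colon G_k\to\GL_2(\overline\F_p)$ be the semisimplified reduction of $\rho_\PP$, and let $\cb$ be the reduction of $\chi_p$. Note that $\zeta_p+\zeta_p^{-1}\in k$ if and only if $\cb^2=1$. The \emph{Frobenius twists} of a representation over $\overline\F_p$ are obtained by raising the matrix entries to a power $p^l$, $l\geq0$.

\begin{lem}\label{tors}
A finite extension $L/k$ is a $p$-torsion field if and only if $\rb_\PP|_{G_L}$ has a trivial composition factor for some $\PP\mid p$.
\end{lem}

\begin{proof}
By the Brauer--Nesbitt theorem, the composition factors of the $G_L$-module $\A[p]$ are invariant under $L$-isogeny. Over $\overline\F_p$ they split into the Frobenius twists of the factors of the $\rb_\PP|_{G_L}$. So the condition is necessary. If it holds, there are $G_L$-submodules $M''\subset M'\subseteq\A[p]$ with $M'/M''\simeq\Z/p\Z$, and $\A/M''$ has an $L$-rational point of order $p$.
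\end{proof}

\begin{lem}\label{inertia}
Let $g$ belong to an inertia group at a place $v\nmid p$. The characteristic polynomial of $\rho_\PP(g)$ lies in $E[X]$ and is the same for all $\PP\mid p$. Its roots are roots of unity.
\end{lem}

\begin{proof}
Let $Y$ be the character group of the toric part of the semistable reduction at a place above $v$. Since $E$ acts on $Y\otimes\Q$, the rank of $Y$ is $0$ or $d$. In the first case $g$ acts through an automorphism of finite order of the reduction, commuting with $E$ \cite[Theorem 2]{ST}. The trace of $xg^j$ on $V_p$ is then rational for all $x\in E$ and all $j$, so the $(E\otimes\Q_p)$-linear trace of $g^j$ lies in $E$. In the second case $V_p$ is an extension of $Y'\otimes\Q_p$ by $\mathrm{Hom}(Y,\Q_p(1))$, where $Y'$ is the character group attached to the dual variety \cite{SGA}. Moreover $g$ acts by roots of unity on the $E$-lines $Y\otimes\Q$ and $Y'\otimes\Q$.
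\end{proof}

The following facts are needed only in Section \ref{s6}. An embedding $\iota\colon E\to\overline\Q_p$ inducing $\PP$ turns $\det\rho_\PP$ into a character $\delta_\iota\colon G_k\to\overline\Q_p^{\,*}$. By the Hodge--Tate decomposition, the weight of $\delta_\iota$ at an embedding $\sigma\colon k\to\overline\Q_p$ is the multiplicity $n(\sigma,\iota)\in\{0,1,2\}$ of $\iota$ in $\Lie(\A)\otimes_{k,\sigma}\overline\Q_p$. Here $\chi_p$ has weight $1$. We have
\begin{equation}\label{sum}
\sum_\sigma n(\sigma,\iota)=\dim_E\Lie(\A)=[k:\Q].
\end{equation}
A character of $G_k$ whose Hodge--Tate weights all vanish has finite order \cite[Chapter III]{Se}. Hence $\chi_p^{-1}\det\rho_\PP$ has finite order if $n(\sigma,\iota)=1$ for every $\sigma$.

\section{An algebraic criterion}\label{s3}

Let $\Delta$ be a finite group of order prime to $p$ and let $W$ be a simple $\F_p[\Delta]$-module. The central idempotent attached to $W$ lifts to a central idempotent $e_W\in\Z_p[\Delta]$. For a $\Z_p[\Delta]$-module $X$ we put $X_W=e_WX$. This is an exact functor.

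The criteria of \cite{CS}, \cite{GR2} and \cite{GR3} look for a $W$ which occurs both in a module and in its endomorphisms. The local conditions give more: $W$ must occur in the \emph{image} of the endomorphisms of type $W$. Our proof passes to a minimal $\Delta$-stable subgroup, as in the Hall--Higman reduction of finite group theory. This takes the place of the decomposition into diagonal and unitriangular matrices used for elliptic curves in \cite{PRV}.

\begin{pro}\label{crit}
Let $T$ be a lattice in a finite-dimensional $\Q_p$-space $V$. Let $G=N\rtimes\Delta$ be a closed subgroup of $\GL(T)$, with $N$ a pro-$p$ group and $\Delta$ finite of order prime to $p$. Let $\M\subseteq\End(V)$ be the $\Q_p$-span of $G$, with $\Delta$ acting by conjugation. If $\Hl(G,T/p^nT)\neq0$, then $(\M_WV)_W\neq0$ for some simple $\F_p[\Delta]$-module $W$.
\end{pro}

\begin{proof}
Let $Z$ represent a non-zero class of $\Hl(G,T/p^nT)$. After adding a coboundary we may suppose that $Z$ vanishes on $\Delta$. Then $Z_{\delta h\delta^{-1}}=\delta Z_h$ for $\delta\in\Delta$ and $h\in N$, and $Z$ does not vanish on $N$. The set of $h\in N$ with $Z_h\neq0$ is compact. So by Zorn's lemma there is a minimal closed $\Delta$-stable subgroup $H\subseteq N$ on which $Z$ does not vanish.

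Let $W$ be the Frattini quotient of $H$. It is a non-zero finite $\F_p[\Delta]$-module. If it were not simple, it would be the sum of two proper submodules, by Maschke's theorem. Their inverse images would generate $H$, and $Z$ would vanish on both by minimality. Hence $W$ is simple.

Let $I\subseteq\M$ be the $\Z_p$-span of the elements $h-1$ with $h\in H$. The ring $\Lambda=\Z_p+I$ is a quotient of $\Z_p[[H]]$, so it is local with radical $\mathfrak r=p\Lambda+I$. The map $h\mapsto h-1$ is a surjective $\Delta$-equivariant homomorphism $H\to I/I\mathfrak r$. Thus $I/I\mathfrak r$ is a quotient of $W$, and $I=I_W+I\mathfrak r$. Nakayama's lemma gives $I=I_W\Lambda$, whence
\[
IT=I_WT\subseteq\M_WV.
\]

Let $Y\neq0$ be the subgroup of $T/p^nT$ generated by the $Z_h$ with $h\in H$. It is stable under $H$ and $\Delta$, and $Z$ induces a surjective $\Delta$-equivariant homomorphism $H\to Y/\mathfrak rY\neq0$. Therefore $Y/\mathfrak rY\simeq W$ and $Y_W\neq0$. By the local conditions, $Y$ is contained in the image of $IT$. Hence $(IT)_W\neq0$.
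\end{proof}

\section{The residual representation and proof of Theorem \ref{main}}\label{s4}

The next proposition makes no assumption on $k$, on the determinant, or on the behaviour of $p$ in $E\cap\End_k(\A)$.

\begin{pro}\label{shape}
Let $\A/k$ be of $\GL_2$-type, let $p$ be odd and suppose that $\Hl(k,\A[p^n])\neq0$. Then there are $\PP\mid p$ and $l\geq0$ such that one of the following holds.
\begin{itemize}
\item[\textup{(R)}] $\rb_\PP=\alpha\oplus\beta$, where $\alpha,\beta$ are characters with $\alpha^{p^l}=\alpha\beta^{-1}$. Moreover, either $\beta=1$ or $\rho_\PP$ has non-abelian image.
\item[\textup{(D)}] $\rb_\PP$ is irreducible and its image is dihedral of order $2m$, where $m\geq3$ is odd and $p^l\equiv\pm2\pmod m$.
\end{itemize}
\end{pro}

\begin{proof}
Call $\PP$ and $\PP'$ equivalent if $\rb_\PP$ and $\rb_{\PP'}$ are both reducible, or are Frobenius twists of each other. Let $V$ be the sum of the $V_\PP$ over one class and $V'$ the sum of the others. Put $T=T_p(\A)\cap V$ and $T'=T_p(\A)\cap V'$. The finite module $T_p(\A)/(T\oplus T')$ is a quotient both of a lattice in $V$ and of a lattice in $V'$. The reductions of these lattices have no common composition factor, so the module is zero. Thus $T_p(\A)$ splits according to the classes, and we can choose a class with $\Hl(G,T/p^nT)\neq0$, where $G$ is the image of $G_k$ in $\GL(T)$. From now on $\PP$ runs over this class. Let $N\subseteq G$ be the intersection of the kernels of the $\rb_\PP$. It is an open normal pro-$p$ subgroup.

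If the $\rb_\PP$ are reducible, then $G/N$ is abelian of order prime to $p$.

If they are irreducible, then $G/N$ is the image of each $\rb_\PP$, and we argue with scalars as in \cite{DZ2} and \cite[Section 3]{GR3}. Suppose that $\rb_\PP(g)$ is a scalar other than $1$. Replacing $g$ by its prime-to-$p$ part, we may assume that it has finite order prime to $p$. Then $g$ is scalar on every $V_\PP$, so it is central in $G$, and $g-1$ is bijective on $T$. Sah's lemma gives $H^1(G,T/p^nT)=0$, a contradiction. So $G/N$ embeds in $\mathrm{PGL}_2(\overline\F_p)$. By Dickson's classification \cite[Chapter 3, \S6]{Suz}, it is dihedral, or one of $A_4$, $S_4$, $A_5$, $\mathrm{PSL}_2(\F_{p^r})$, $\mathrm{PGL}_2(\F_{p^r})$. It contains no Klein four-group, because every such subgroup of $\GL_2(\overline\F_p)$ contains $-1$. Hence $G/N$ is dihedral of order $2m$ with $m\geq3$ odd, and $p\nmid m$ by irreducibility.

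In both cases the Schur--Zassenhaus theorem gives $G=N\rtimes\Delta$, and Proposition \ref{crit} applies. Let $\M_\PP$ be the $E_\PP$-span of $\rho_\PP(G)$. Since $\M\subseteq\prod\M_\PP$, there are $\PP$ and $W$ with
\[
\bigl((\M_\PP)_WV_\PP\bigr)_W\neq0.
\]
Extend scalars from $E_\PP$ to $\overline\Q_p$, and identify the representations of $\Delta$ with their reductions. The absolutely irreducible representations belonging to $W$ are Frobenius twists of one another.

In the dihedral case, an element of $\Delta$ of order $m$ has eigenvalues $\zeta^{\pm1}$ on $V_\PP$, with $\zeta$ of order $m$. Its eigenvalues on $\M_\PP$ are among $1,\zeta^{\pm2}$. As $W$ occurs in both spaces, $\zeta^{p^l}=\zeta^{\pm2}$ for some $l$. This is (D).

In the abelian case there are eigenvectors $X\in\M_\PP$ and $x\in V_\PP$ for $\Delta$, with characters $\omega$ and $\beta$ say, such that $Xx\neq0$ and $(\omega\beta)^{p^l}=\omega$ for some $l$. If $\omega=1$, then $\beta=1$ and (R) holds with $l=0$. If $\omega\neq1$, then $\M_\PP$ is not commutative, and the character $\alpha=\omega\beta$ of $Xx$ is the second constituent of $\rb_\PP$. Again (R) holds.
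\end{proof}

We shall use the following remark several times. It comes from computing $p^{lf}$ in two ways:
\begin{equation}\label{two}
p^l\equiv\pm2,\quad p^f\equiv\pm1\pmod m\quad\Longrightarrow\quad2^f\equiv\pm1\pmod m.
\end{equation}
The last sign is $+$ if the first two are.

Let $\PP$ be given by Proposition \ref{shape}. Let $\F_q$, with $q=p^f$, be a field containing the coefficients of the characteristic polynomials of $\rb_\PP$. We say that we are in the \emph{split case} if (R) holds and $\alpha,\beta$ take values in $\F_q$.

\begin{lem}\label{nonsplit}
Outside the split case, $(\det\rb_\PP)^2=1$. The elements of determinant $1$ in the image of $\rb_\PP$ form a cyclic group whose order $m$ satisfies $p^l\equiv\pm2\pmod m$ and divides $2^f-1$ or $2^f+1$. There is a $p$-torsion field of degree $m$.
\end{lem}

\begin{proof}
In case (R), the $q$-th power map must exchange $\alpha$ and $\beta$. Then $\alpha^{p^l}=\alpha^{1-q}$ has order dividing $q+1$, so $\beta=\alpha^{-1}$ and $\alpha^{p^l}=\alpha^2$. Thus the image is cyclic of order $m$, with $p^l\equiv2\pmod m$. In both cases (R) and (D), the subgroup of determinant $1$ has index at most $2$ and is generated by an element with eigenvalues $\zeta^{\pm1}$ of order $m$. Since $\zeta+\zeta^{-1}\in\F_q$, we have $q\equiv\pm1\pmod m$, and (\ref{two}) applies. Finally, take the trivial subgroup in case (R) and the subgroup generated by a reflection in case (D). It has index $m$ and fixes a non-zero vector, so Lemma \ref{tors} gives the last assertion.
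\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\F_q=\OO_E/\PP$. In the split case $\alpha=\cb\beta^{-1}$. Since $\cb^p=\cb$, the relation in (R) becomes
\begin{equation}\label{square}
\beta^{p^l}=\beta^2.
\end{equation}
By (\ref{two}), the order of $\beta$ divides $2^f-1$. The cyclic extension cut out by $\beta$ is a $p$-torsion field by Lemma \ref{tors}. Outside the split case, Lemma \ref{nonsplit} gives part 2. It also gives $\cb^2=1$, so this case does not occur in part 1.
\end{proof}

\section{A converse and proof of Theorem \ref{sharp}}\label{s5}

The relation in (R) produces non-zero classes. Cocycles that are additive but not linear were already used in \cite[Lemma 18]{GR1}, for a $p$-group acting on $\F_{p^2}^2$.

\begin{lem}\label{cocycle}
Let $G\subseteq\GL_2(\F_q)$ be a group of matrices $g=\left(\begin{smallmatrix}\alpha(g)&x(g)\\0&\beta(g)\end{smallmatrix}\right)$ whose order is divisible by $p$. If $\alpha^{p^l}=\alpha\beta^{-1}$ and $\beta\neq1$, then $\Hl(G,\F_q^2)\neq0$.
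\end{lem}

\begin{proof}
The function $y=x/\beta$ satisfies $y(gg')=y(g)+(\alpha\beta^{-1})(g)y(g')$. Its $p^l$-th root $z$ therefore satisfies $z(gg')=z(g)+\alpha(g)z(g')$, and $Z_g=(z(g),0)$ is a cocycle.

If $\alpha(g)\neq1$, the image of $g-1$ contains the line $\F_q\times0$. If $\alpha(g)=1$, then $\beta(g)=1$, and the same is true unless $g=1$. So $Z$ satisfies the local conditions.

If $Z$ were a coboundary, there would be a constant $c$ with $z(u)=cy(u)$ for all unipotent $u\in G$. Choose such a $u\neq1$. Conjugation by $g$ multiplies $z(u)\neq0$ by $\alpha(g)$ and $y(u)$ by $\alpha(g)/\beta(g)$. This would force $\beta=1$.
\end{proof}

\begin{pro}\label{converse}
Let $\A/k$ be of $\GL_2$-type. Suppose that $\rho_\PP$ is irreducible and that $\rb_\PP=\alpha\oplus\beta$, where $\alpha,\beta$ take values in $\OO_E/\PP$, $\alpha^{p^l}=\alpha\beta^{-1}$ and $\beta\neq1$. Then $\Hl(k,\A'[p])\neq0$ for some $\A'$ which is $k$-isogenous to $\A$.
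\end{pro}

\begin{proof}
By Ribet's lemma \cite[Proposition 2.1]{Rib2}, $V_\PP$ contains a stable $\OO_{E,\PP}$-lattice $T$ such that $T/\PP T$ is a non-split extension with submodule $\alpha$ and quotient $\beta$. Lemma \ref{cocycle} gives $\Hl(G_k,T/\PP T)\neq0$. The module $T/\PP T$ embeds in $T/pT$, and the cokernel has no invariants because $\alpha,\beta\neq1$. So the induced map on $H^1$ is injective, and it preserves the local conditions. It remains to choose $\A'$ so that $T$ is a direct summand of $T_p(\A')$.
\end{proof}

By Faltings' semisimplicity theorem, $\rho_\PP$ is irreducible when its image is non-abelian. So, when the determinant is cyclotomic, $\zeta_p+\zeta_p^{-1}\notin k$ and $\tau_p(\A/k)>1$, condition (R) is necessary and sufficient for the local cohomology to be non-zero somewhere in the isogeny class.

The next lemma extends \cite[Lemma 11]{GR1} to higher dimension. Let $\OO$ be the ring of integers of the unramified extension of $\Q_p$ of degree $d$.

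\begin{lem}\label{realize}
Let $G$ be a subgroup of $\G=\{g\in\GL_2(\OO/p^n):\det g\in(\Z/p^n\Z)^*\}$. There is a $\GL_2$-type variety $\A$ of dimension $d$ over a number field $k$, with cyclotomic determinant and with $p$ good and inert in $E$, such that $G_k$ acts on $\A[p^n]\simeq(\OO/p^n)^2$ with image $G$.
\end{lem}

\begin{proof}
By weak approximation there is a totally real field $E$ of degree $d$ in which $p$ is inert. Fix $r\geq4$ prime to $p$. Consider the abelian varieties of dimension $d$ with an action of $\OO_E$, an $\OO_E$-linear principal polarization and a $\mu_r$-level structure. They have a fine moduli space $S$, smooth and geometrically connected over $\Q$ (see \cite{Rap} and \cite[Chapters 2 and 3]{Go}). The fundamental group of $S(\CC)$ is a Hilbert modular congruence group of level $r$. By strong approximation it acts on the $p^n$-torsion through the whole of $\SL_2(\OO/p^n)$. The Weil pairing shows that the determinant is cyclotomic, so the $p^n$-torsion defines a connected Galois cover $S'\to S$ with group $\G$.

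A dense open subset of $S$ is finite \'etale over an open subset $U$ of $\mathbb A^d_\Q$. By Hilbert's irreducibility theorem, some point of $U(\Q)$ has connected fibre in $S'$. The closed point of $S$ above it gives a variety $\A$, over a number field, with Galois image $\G$. Let $k$ be the fixed field of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The extension $L$ in Proposition \ref{DZ} preserves the Galois image on $\A[p^n]$, and this image determines $\tau_p$ and the image of $\cb$. By Lemma \ref{realize} it is therefore enough to exhibit suitable groups $G$. Put $q=p^d$.

1. Let $m=2^d-1$. Then $q\equiv1\pmod m$, so $\mu_m\subseteq\F_q^*$. Take
\[
G=\left\{\begin{pmatrix}cb^{-1}&x\\0&b\end{pmatrix}:\ c\in\F_p^*,\ b\in\mu_m,\ x\in\F_q\right\}.
\]
Since $b^p=b^2$, we have $\alpha^p=\alpha\beta^{-1}$, and Lemma \ref{cocycle} gives $\Hl(G,\F_q^2)\neq0$. The determinant maps onto $\F_p^*$, so $k\cap\Q(\zeta_p)=\Q$. The character $\beta$ has order $m$ and is a power of $\alpha$. Hence $\tau_p=m$ by Lemma \ref{tors}.

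2. This example generalizes the one for elliptic curves in \cite[Section 5]{GR2}. Let $m=2^d+1$, so that $q\equiv-1\pmod m$. Let $\OO'$ be the unramified quadratic extension of $\OO$, with conjugation $x\mapsto\overline x$, and put $M=\OO'/p^2\simeq(\OO/p^2)^2$. Let $\mu_m\subset\OO'$ act by multiplication, and for $a\in\F_{q^2}$ put $u_a(x)=x+pa\overline x$. These maps are $\OO$-linear of determinant $1$. They satisfy $u_au_b=u_{a+b}$ and $\zeta u_a\zeta^{-1}=u_{\zeta^2a}$. Let $G$ be the group of all the $u_a\zeta$. Since $\zeta^2=\zeta^p$, the formula
\[
Z_{u_a\zeta}=p\,a^{1/p}
\]
defines a cocycle. It satisfies the local conditions, because $u_a\zeta-1$ is bijective for $\zeta\neq1$, and $(u_a-1)M=pM$ for $a\neq0$. It is not a coboundary, because $a\mapsto a^{1/p}$ is not $\F_{q^2}$-linear. Modulo $p$, the group $G$ acts through two faithful characters of $\mu_m$. Hence $\tau_p=m$.

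3. Take $G=\SL_2(\F_q)$ and $M=\F_q^2$, and consider the following classical class. The quadratic forms $Q$ on $M$ with polar form $\det(\cdot,\cdot)$ make up a $G$-equivariant torsor under $M$, where $v\in M$ acts by $Q\mapsto Q+\det(v,\cdot)^2$. No form is fixed by $G$, since $G$ is transitive on the non-zero vectors, $Q(cv)=c^2Q(v)$ and $q>2$. So the class of the torsor in $H^1(G,M)$ is not zero. An element of $G$ either has odd order or is conjugate to $(x,y)\mapsto(y,x)$, which fixes the form $xy$. Hence the class lies in $\Hl(G,M)$. A subgroup of $G$ with a trivial composition factor on $M$ is unipotent, so its index is at least $q^2-1$. Hence $\tau_2=4^d-1$.
\end{proof}

\section{The determinant and proof of Theorem \ref{det}}\label{s6}

\begin{proof}[Proof of part 1]
Write $\det\rho_\PP=\epsilon\chi_p$, where $\PP$ is given by Proposition \ref{shape}. Let $K\subseteq E$ be the field generated by the $a_v$ and the roots of unity $\epsilon(v)=b_v/\mathrm Nv$. Weil's theorem shows that complex conjugation induces an automorphism $c$ of $K$ with
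\begin{equation}\label{conj}
c(a_v)=\epsilon(v)^{-1}a_v,\qquad c(\epsilon(v))=\epsilon(v)^{-1}.
\end{equation}
Let $\mathfrak p=\PP\cap K$. By Chebotarev's theorem we may take for $\F_q$, $q=p^f$, the residue field of $\mathfrak p$. Let $w$ be the order of the reduction $\eb$ of $\epsilon$. Then $\Q(\zeta_w)\subseteq K$.

Outside the split case, Lemma \ref{nonsplit} gives $\tau_p\leq2^f+1$. If moreover $\cb^2\neq1$, then $\eb=\cb^{-1}\det\rb_\PP$ takes values in $\F_p$ and $w>2$. So $p$ splits completely in $\Q(\zeta_w)\neq\Q$. Hence $f\leq d/2$ and $2^f+1\leq2^d-1$.

We now show that $\tau_p\leq2^d-1$ in the split case. Put $t=p^l$. The relation in (R) reads $\beta^{2-t}=\eb^{\,1-t}$. Let $w'$ be the order of $\eb^{\,1-t}$. Applying (\ref{two}) to the order of $\beta^{w'}$, we get
\[
\tau_p\leq w'(2^f-1).
\]
So we may assume that $\eb\neq1$.

We claim that $c\mathfrak p\neq\mathfrak p$. Otherwise $c$ acts on $\F_q$, and (\ref{conj}) gives $\{\alpha^c,\beta^c\}=\{\cb/\alpha,\cb/\beta\}$. If $\alpha\alpha^c=\beta\beta^c=\cb$, then $\beta=\alpha^{1-t}$ gives $\cb=\cb^{1-t}=1$, which is excluded. Thus $\alpha^c=\cb/\beta$. Then $\alpha^t=\alpha\alpha^c/\cb$ is fixed by $c$. So $\alpha=\alpha^c=\cb/\beta$ and $\eb=1$, a contradiction.

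Hence $d$ is even and $f\leq d/2$, and it suffices to prove that $w'\leq2^{d/2}+1$. Since $t$ is odd, $w'$ divides $w^*=w/\gcd(w,2)$. If $w$ has $s$ odd prime factors, then $w^*\leq(3/2)^s\varphi(w)$ and $2^s\leq\varphi(w)\leq d$. So $w^*\leq d^{\log_23}$, which is at most $2^{d/2}$ for $d\geq12$. For $d=2,4,6,8,10$, the condition $\varphi(w)\mid d$ gives $w^*\leq3,6,9,15,11$ respectively. The only case left is $d=4$, $w=12$, $w'=6$. There $K=\Q(\zeta_{12})$ and $t\equiv-1\pmod{12}$. So $c$ is a power of the Frobenius at $p$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of part 2]
If $k$ has a real place, we follow Ribet's argument over $\Q$ \cite[Lemma 3.1]{Rib3}. At that place, $H_1(\A(\CC),\CC)$ is the sum of $\Lie(\A)\otimes_k\CC$ and its complex conjugate, and these two $(E\otimes\CC)$-modules are isomorphic. So $\Lie(\A)$ is free of rank $1$ over $E\otimes k$, and all the $n(\sigma,\iota)$ equal $1$.

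Suppose now that $p>4e(d)+1$ is unramified in $k$. Let $\PP$ be given by Proposition \ref{shape}, let $\iota$ induce $\PP$, and let $v\mid p$ be a place of $k$, with inertia group $I_v$. Take a prime $\ell\neq p$, and let $I'\subseteq I_v$ be the open normal subgroup of the elements acting unipotently on $V_\ell$. By Lemma \ref{inertia} for $\ell$, the order $j$ of any element of $I_v/I'$ satisfies $\varphi(j)\mid2d$, so $j<p$. Thus $I_v/I'$ is tame, hence cyclic, of some order $e\leq e(d)$. By \cite{SGA}, $\A$ is semistable over an extension $L/k_v$ of ramification index $e$. Over $L$, the module $\A[p]$ is an extension of an unramified module by the generic fibre of a finite flat group scheme.

Enlarge the residue degree $s$ of $L$ if necessary, and let $\omega_1,\dots,\omega_s$ be the fundamental characters of level $s$ of the inertia group $I_L$. The $p$-th power map permutes them cyclically. By Raynaud's theorem \cite[Corollaire 3.4.4]{Ray}, each of the two characters of $I_L$ occurring in $\rb_\PP$ has the form $\prod\omega_i^{c_i}$ with $0\leq c_i\leq e$. An expression of this form with exponents in $[0,p-2]$ is unique.

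In case (R), comparing the sums of the exponents in $\alpha^{p^l}\beta=\alpha$ shows that the exponents of $\beta$ vanish. In case (D) all the exponents vanish, because $(\det\rb_\PP)^2=1$ and $4e<p-1$. In both cases the exponents of $\det\rb_\PP$ are at most $e$.

On the other hand, $\delta_\iota|_{G_L}$ is a semistable character, hence crystalline. The exponent of $\omega_i$ in its reduction is the sum of its weights at the $e$ embeddings of $L$ which correspond to $\omega_i$ \cite[Lemma 5.1.6]{GHS}. As $k_v/\Q_p$ is unramified, these sums are the numbers $e\,n(\sigma,\iota)\leq2e$, for $\sigma$ inducing $v$. Since $v$ was arbitrary, $n(\sigma,\iota)\leq1$ for every $\sigma$. By (\ref{sum}), equality always holds.
\end{proof}

\begin{proof}[Proof of part 3]
Let $E=\Q(\zeta_7)$ and let $S\subset\mathbb A^3_E$ be the space of monic separable cubics $h$. The Jacobian $J_h$ of $y^7=h(x)$ has dimension $6$ and an action of $\OO_E$. Let $p\equiv2\pmod7$ be a large prime and put $q=p^3$. Then $p\OO_E=\PP\overline\PP$ and $\OO_E/\PP=\F_q$. The automorphism $\gamma\colon\zeta_7\mapsto\zeta_7^2$ induces the $p$-th power map on $\F_q$. The Weil pairing makes $J_h[\overline\PP]$ the Cartier dual of $J_h[\PP]$. So the monodromy group $\G$ of the $p$-torsion over $S$ embeds in $\GL_2(\F_q)\times\F_p^*$, through its actions on the $\PP$-torsion and on $\mu_p$. The second projection is surjective.

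\emph{The group $\G$ contains $\SL_2(\F_q)\times1$.} The geometric monodromy is the reduced Burau representation at a primitive seventh root of unity $z$ (see \cite[Section 5]{McM}). It is generated by
\[
\begin{pmatrix}-z&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\z&-z\end{pmatrix}.
\]
Modulo $\PP$ these matrices have projective order $14$. They have no common eigenvector, since $1+z+z^2\neq0$. For each of them $\mathrm{tr}^2/\det=2-z-z^{-1}$, which generates $\F_q$. By Dickson's classification the projective image contains $\mathrm{PSL}_2(\F_q)$, and taking commutators gives the assertion.

\emph{The order $N_p$ of the character $\det^{1-p}$ of $\G$ tends to infinity with $p$.} Fix $h_0\in S(E)$. The forms $x^adx/y^j$, with $1\leq j\leq6$ and $0\leq a<\lfloor3j/7\rfloor$, are a basis of the regular differentials. The eigenspaces $j=1,2,4$ have dimensions $0,0,1$, so the multiplicities $n(\sigma,\iota)$ of $J_{h_0}$ are not invariant under $\iota\mapsto\iota\gamma$. Hence, for a fixed auxiliary prime, some $\delta_\iota/\delta_{\iota\gamma}$ has infinite order. By Chebotarev's theorem there is a place $v$ such that $b_v/\gamma(b_v)$ is not a root of unity. The order of this fixed number modulo $\PP$ tends to infinity with $p$, and it divides $N_p$.

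Let $G\subseteq\G$ be the subgroup of the elements whose first component has the form $\left(\begin{smallmatrix}a&x\\0&a^{1-p}\end{smallmatrix}\right)$, and let $\alpha,\beta$ be its diagonal characters. By Hilbert's irreducibility theorem and base change, $G$ is the Galois image on $J_h[p]$ for some $h$ over some number field $k$. Since $\gcd(p-2,q-1)=7$, the determinant $a^{2-p}$ runs over all the seventh powers in $\F_q^*$. So the image of $G$ in the abelian group $\G/\SL_2(\F_q)$ contains all the seventh powers. As $7\nmid p-1$, we get $k\cap\Q(\zeta_p)=\Q$. As $\det^{1-p}=\beta^{2-p}$ on $G$, the order of $\beta$ is at least $N_p/7$. Lemma \ref{cocycle} now gives $\Hl(k,J_h[p])\neq0$ for large $p$.

Up to Frobenius twist, the constituents of $J_h[p]$ are $\alpha$, $\beta$, $\cb/\alpha$ and $\cb/\beta$. Their $(1-p)$-th powers are $\beta^{\pm1}$ and $\beta^{\pm(1-p)}$. The order of $\beta$ divides $p^2+p+1$, and $\gcd(p^2+p+1,p-1)\leq3$. So every constituent has order at least $N_p/21$, and $\tau_p(J_h/k)\geq N_p/21$ by Lemma \ref{tors}.
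\end{proof}

\section{A fixed base field and proof of Theorem \ref{fixed}}

\begin{proof}[Proof of part 1]
Put $k'=k$ in case (R) and $k'=k(\zeta_p)$ in case (D). In the latter case $[k':k]=2$, so $p\leq2[k:\Q]+1$. Thus $k'$ belongs to a finite set depending only on $k$. By (\ref{square}) and Lemma \ref{nonsplit}, $\rb_\PP|_{G_{k'}}$ contains a character $\beta$ of order $m\geq\tau_p(\A/k)$ with $p^l\equiv\pm2\pmod m$. In particular $m$ is odd. Let $m_v$ be the order of $\beta$ on the inertia group at a finite place $v$ of $k'$. By class field theory, $m$ divides $h_{k'}\,\mathrm{lcm}_v\,m_v$, where $h_{k'}$ is the class number.

If $v\mid p$ has residue degree $f_v$, then $m_v\mid p^{f_v}-1$. So $m_v\mid4^{f_v}-1$ by (\ref{two}). The contribution of these places is bounded in terms of $k$.

If $v\nmid p$, choose $g$ in the inertia group with $\beta(g)$ of order $m_v$. By Lemma \ref{inertia}, $\rho_\PP(g)$ has eigenvalues $\xi^{\pm1}$, where $\xi$ is a root of unity of order divisible by $m_v$ and $\xi+\xi^{-1}\in E$. Put $m'=\mathrm{lcm}_{v\nmid p}\,m_v$. Then $E$ contains the maximal real subfield of $\Q(\zeta_{r^a})$ for each prime power $r^a$ exactly dividing $m'$. These fields are linearly disjoint, so $\varphi(m')\leq2^sd$, where $s$ is the number of prime factors of $m'$. Since $2^sm'/\varphi(m')=(m')^{o(1)}$, we get $m'=O_\eta(d^{1+\eta})$.
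\end{proof}

\begin{proof}[Proof of part 2]
We use the following case of a theorem of Billerey and Menares \cite[Theorem 2]{BM}. Let $p\geq5$, and let $\beta\colon G_\Q\to\overline\F_p^{\,*}$ have prime conductor $\ell\neq p$. Let $r\nmid\ell p$ be a prime with $\beta(r)^{-2}r^2=1$. Then $\cb\beta^{-1}\oplus\beta$ arises from a cuspidal newform of weight $2$, trivial character and level dividing $\ell^2r$.

Choose a prime $\ell\equiv1\pmod m$, a character $\beta$ of conductor $\ell$ and order $m$, and a prime $r\equiv1\pmod{\ell p}$. The abelian variety attached to the resulting newform is of $\GL_2$-type over $\Q$. It has cyclotomic determinant, and its representations $\rho_\PP$ are irreducible \cite[Section 3]{Rib3}. For some $\PP\mid p$ we have $\rb_\PP=\alpha\oplus\beta$ with $\alpha=\cb\beta^{-1}$. Only $\alpha$ is ramified at $p$, so the two characters are not Frobenius twists of each other. Hence they take values in $\OO_E/\PP$. From $\beta^p=\beta^2$ we get $\alpha^p=\alpha\beta^{-1}$. Proposition \ref{converse} gives a variety $\A$ in the isogeny class with $\Hl(\Q,\A[p])\neq0$.

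Clearly $\tau_p(\A/\Q)\leq m$. Let $g$ be an element of inertia at $\ell$ with $\beta(g)$ of order $m$. By Lemma \ref{inertia}, both eigenvalues of $\rb_{\PP'}(g)$ have order $m$ for \emph{every} $\PP'\mid p$. If $L$ is a $p$-torsion field, then $g^j\in G_L$ for some $1\leq j\leq[L:\Q]$, and Lemma \ref{tors} gives $m\mid j$. Hence $\tau_p(\A/\Q)=m$.

Finally, $\dim\A$ is at most the genus of $X_0(\ell^2r)$, which is at most $\ell^2r$. By Linnik's theorem, the primes $p\equiv m+2\pmod{2m}$, $\ell$ and $r$ can be chosen below a fixed power of $m$.
\end{proof}

\section{Proof of Corollaries \ref{cassels} and \ref{weil}}

\begin{proof}[Proof of Corollary \ref{cassels}]
Let $\A^\vee$ be the dual variety. By \cite[Theorem 3]{Cr}, we have $\Sh(\A/k)\subseteq p^nH^1(k,\A)$ whenever $H^1(k,\A^\vee[p^n])$ has no non-zero class that is trivial at every place. By Chebotarev's theorem, such classes belong to $\Hl(k,\A^\vee[p^n])$. So this group is non-zero for some $n$. Transport the action of $E$ to $\A^\vee$ by a $k$-isogeny. The other hypotheses and the conclusions depend only on the isogeny class, so it suffices to apply the theorems to $\A^\vee$.
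\end{proof}

\begin{proof}[Proof of Corollary \ref{weil}]
Let $v$ be the given place. Note that $p$ is odd and $v\nmid p$. Let $F\in\Z[X]$ be the characteristic polynomial of Frobenius at $v$ on $V_p$, and put
\[
Q(X)=\mathrm N_{E/\Q}\bigl(b_vX^2-(a_v^2-2b_v)X+b_v\bigr)\in\Z[X].
\]
Over $\CC$, the polynomial $Q$ is a product of $2d$ factors $\pi'X-\pi$ with $|\pi|=|\pi'|=\sqrt\lambda$. The $2d$ roots of $F$ also have absolute value $\sqrt\lambda$. So the integer $R=\prod_{F(z)=0}Q(z)$, where the roots are counted with multiplicity, satisfies
\[
0<|R|\leq(\lambda+\sqrt\lambda)^{4d^2}.
\]

Suppose that $\Hl(k,\A[p^n])\neq0$, and let $\PP$ be given by Proposition \ref{shape}. The eigenvalues $x,y$ of any element in the image of $\rb_\PP$ can be ordered so that $x/y$ equals $x^{p^l}$ or $y^{p^l}$. This is clear in case (R) and for the rotations in case (D); for the reflections take $x=-1$ and $y=1$. Applying this to Frobenius at $v$, we see that $x/y$ is a common root of $F$ and $Q$ modulo $p$. Hence $p\mid R$, a contradiction.

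The same argument applies to $\A^\vee$. The assertion on $\Sh(\A/k)$ then follows as in the previous proof.
\end{proof}

\end{document}
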